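\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\dee}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Instability of the DS II Soliton]{Instability of the Davey--Stewartson II Soliton without a Nondegeneracy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
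Perry, following Gadyl'shin and Kiselev, proved that a small $C_0^\infty$ perturbation $\eps\varphi$ removes the exceptional point of the Davey--Stewartson II soliton if a certain linear functional of $\varphi$ is nonzero. We show that every nonzero $\varphi\in L^2$ removes it after multiplication by any constant phase, with at most four exceptions, and that exceptions do occur in $L^2$. For $\varphi$ decaying like the soliton we give a necessary and sufficient condition. We also find the perturbed solution to leading order in $L^2$, uniformly in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns small perturbations of the one-soliton solution of the focusing Davey--Stewartson II equation
\begin{equation}\label{DS}
iq_t+(\dee^2+\dbar^2)q+4q\,\re \mathcal B(|q|^2)=0 .
\end{equation}
Here $q=q(z,t)$ with $z\in\bbC$, and $\mathcal B=\dee\dbar^{-1}$ is the Beurling transform. The associated scattering problem is
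\begin{equation}\label{scat}
\dbar m_1=qm_2,\qquad (\dee+ik)m_2=-\bar q m_1 .
\end{equation}
For $q\in L^2(\bbC)$, the \emph{exceptional set} $Z(q)$ consists of those $k\in\bbC$ for which \eqref{scat} has a nonzero solution in $L^4$.

The soliton of Arkadiev, Pogrebkov and Polivanov \cite{APP} is the stationary solution
\[
q_0=\rho^{-2},\qquad \rho(z)=(1+|z|^2)^{1/2}.
\]
The other one-soliton potentials come from $q_0$ by translations, dilations, constant phases and multiplication by $e_k(z)=e^{i(kz+\bar k\bar z)}$. These operations extend to symmetries of \eqref{DS} and act on $Z$ by affine maps, so it is enough to treat $q_0$. For $\varphi\in L^2$ set
\begin{equation}\label{ab}
\alpha(\varphi)=\frac1\pi\int\big(|z|^2\varphi+\bar\varphi\big)\rho^{-4},\qquad
\beta(\varphi)=\frac2\pi\int \bar z\,(\im\varphi)\,\rho^{-4}.
\end{equation}
We say that $\varphi$ \emph{removes the soliton} if $Z(q_0+\eps\varphi)=\emptyset$ for all sufficiently small real $\eps\ne0$.

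Building on the perturbation analysis of Gadyl'shin and Kiselev \cite{GK1} (see also Pelinovsky and Sulem \cite{PS}), Perry \cite{Perry} proved that $Z(q_0)=\{0\}$, and that $\varphi\in C_0^\infty$ removes the soliton when $\alpha(\varphi)\neq0$.\footnote{His potential is $u=2q$. In the first arXiv version of \cite{Perry}, the nonlocal term of the equation and one of the two terms of $\alpha$ have the opposite sign. Our signs are forced: $q_0$ must solve \eqref{DS}, and $\alpha$ must vanish on the generator $(|z|^2-1)\rho^{-4}$ of dilations.} Our main result requires neither the condition on $\alpha$ nor any smoothness or decay.

\begin{theorem}\label{thm:main}
Let $\varphi\in L^2(\bbC)$ be nonzero.
\begin{itemize}
\item[(i)] For all $\omega\in\bbC$ with $|\omega|=1$, with at most four exceptions, $\omega\varphi$ removes the soliton. At least one of $\varphi$ and $i\varphi$ removes it.
\item[(ii)] $\varphi$ itself removes the soliton if $\alpha(\varphi)\ne0$, or if $\beta(\varphi)\neq0$, or if $\varphi$ is real-valued.
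\item[(iii)] Suppose that $\rho^2\varphi$ is bounded. Then $\varphi$ removes the soliton if and only if $0\notin Z(q_0+\eps_*\varphi)$ for at least one $\eps_*\in\bbR$.
\end{itemize}
The exceptions in (i) cannot be omitted:
\begin{itemize}
\item[(iv)] There is a smooth nonzero $\varphi\in L^2$ that does not remove the soliton.
\end{itemize}
\end{theorem}

We do not know whether an example as in (iv) exists in $C_0^\infty$. By (iii), it would have to keep the exceptional point at $0$ along the whole line $q_0+\bbR\varphi$. The sufficiency of $\beta\ne0$ is asserted in passing in \cite[\S5]{Perry}. When $\alpha=0$, however, the leading term computed there has a zero, and the matter is decided by a logarithmic term of the next order.

The same analysis describes the solution of \eqref{DS}. When $\alpha(\varphi)=\beta(\varphi)=0$, two quadratic functionals $\alpha_2(\varphi)$, $\beta_2(\varphi)$ appear; they are computed in Proposition \ref{prop:second}. We call $\varphi$ \emph{degenerate} if $\alpha=\beta=\alpha_2=0$. For nondegenerate $\varphi$ and $\eps>0$ define
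\begin{equation}\label{akappa}
(a,\kappa)=
\begin{cases}
(\eps\alpha,\ \eps\beta) & \text{if }\alpha\ne0,\\
(-2|\beta|^2\eps^2\log(1/\eps),\ \eps\beta) & \text{if }\alpha=0,\ \beta\neq0,\\
(\eps^2\alpha_2,\ \eps^2\beta_2) & \text{if }\alpha=\beta=0.
\end{cases}
\end{equation}
The argument of $a$ does not depend on $\eps$. We will see that for every $\varphi\neq0$ at most four of the functions $\omega\varphi$, $|\omega|=1$, are degenerate. Put
\[
W_\eps(z,t)=\exp\Big(\frac{i|a|^2t\,\re z^2}{2(1+|a|^2t^2)}\Big)\frac{\nu(t)}{|z-2\kappa t|^2+|\nu(t)|^2},
\qquad \nu(t)=1-2a|t| .
\]

\begin{theorem}\label{thm:dyn}
Let $\varphi\in L^2$ be nondegenerate, and let $q_\eps$ solve \eqref{DS} with initial value $q_0+\eps\varphi$.
\begin{itemize}
\item[(i)] If $a\notin(0,\infty)$, then for small $\eps>0$ the solution is global and scatters in both time directions, and
\[
\lim_{\eps\downarrow0}\ \sup_{t\in\bbR}\|q_\eps(t)-W_\eps(t)\|_2=0 .
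\]
\item[(ii)] If $a>0$ and $0<\eta<1$, then for small $\eps>0$ the solution exists for $2a|t|\le1-\eta$, and the same limit holds on that interval. There are initial values at $L^2$ distance $o(a)$ from $q_0+\eps\varphi$ whose solutions blow up by the time $1/(2a)$.
\item[(iii)] If $a>0$, $\varphi(-z)=\varphi(z)$ and $\varphi(i\bar z)=\overline{\varphi(z)}$, then $q_\eps$ itself blows up, at times $\pm(1+o(1))/(2a)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\varphi\in L^2$ be real, radial and nonzero. For small $\eps>0$, $q_\eps$ blows up in finite time if $\|q_0+\eps\varphi\|_2>\|q_0\|_2$, and scatters otherwise.
\end{corollary}

This dependence on the mass was observed numerically by McConnell, Fokas and Pelloni \cite{MFP} and by Klein, Muite and Roidot \cite{KMR}; see also Klein and Stoilov \cite{KS}. For $\varphi\in C_0^\infty$ with $\alpha\neq0$, Gadyl'shin and Kiselev \cite{GK2} derived formal asymptotics for $t=O(1/\eps)$, in which the soliton drifts and keeps its width. Theorem \ref{thm:dyn} confirms the drift, but shows that the width changes on the same time scale. Solutions with large data, possibly singular, were constructed for a dense class of data by Lakshtanov and Vainberg \cite{LV}.

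As in \cite{GK1,Perry}, we reduce the scattering problem near $q_0$ to a $2\times2$ matrix. Three further facts about this matrix drive the proofs. Its second variation can be computed in spherical harmonics, and has a strict sign after averaging over the phase of $\varphi$. Its dependence on $k$ contains a term $|k|^2\log|k|$. When the potential is multiplied by $e^{2ib\re z^2}$, it acquires a term $|b|$, which produces the law for $\nu(t)$.

Section \ref{sec:prelim} collects notation and estimates, and \S\ref{sec:soliton} carries out the reduction. Theorem \ref{thm:main} is proved in \S\ref{sec:perturb} and Theorem \ref{thm:dyn} in \S\ref{sec:evol}. Appendix \ref{app} derives the solution formula used there.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the Cauchy Transform}
Integrals without a named measure are Lebesgue integrals over $\bbC$. Let $C$ and $\Cbar$ be convolution with $1/(\pi z)$ and $1/(\pi\bar z)$. Both map $L^{4/3}$ to $L^4$. The Fourier transform $\hat f(k)=\pi^{-1}\int e_{-k}f$ is unitary on $L^2$, and $\calM$ is the Hardy--Littlewood maximal operator. Nachman, Regev and Tataru \cite[Corollary 2.2]{NRT} proved that, for $f\in L^2$ and a.e.\ $k$,
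\begin{equation}\label{NRT}
\|C(e_{-k}f)\|_4+\|\Cbar(e_{-k}f)\|_4\lesssim\|f\|_2^{1/2}\big(\calM\hat f(k)\big)^{1/2}.
\end{equation}
Here the transforms are defined by density, as elements of $L^4_k(L^4_z)$. For $k\in\bbC$ and $b\in\bbR$ we write
\[
E=E_{k,b}=e^{2ib\re z^2}e_{-k},\qquad f_b=E_{0,b}f .
\]

\subsection{The Cauchy Problem}\label{sec:cauchy}
We use the $L^2$ theory of Ghidaglia and Saut \cite{GS}, together with its standard consequences by Strichartz estimates. Each $f\in L^2$ has a unique maximal solution in $C_tL^2\cap L^4_{t,\mathrm{loc}}L^4$. It conserves the $L^2$ norm and propagates $H^1$ regularity. \emph{Blow-up} means that the interval of existence has a finite endpoint. A solution in $L^4([0,\infty)\times\bbC)$ scatters, that is, it approaches a free solution in $L^2$. Existence on a compact interval $J$ is an open condition on $f$, and the solution depends continuously on $f$. If $f_j\to f$ in $L^2$ and the corresponding solutions are bounded in $L^4(J\times\bbC)$, then they converge in $C(J;L^2)\cap L^4$ to the solution with initial value $f$.

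\subsection{The Dirac Operator}
The matrices
\[
[u,v]=\begin{pmatrix}u&v\\-\bar v&\bar u\end{pmatrix},\qquad u,v\in\bbC,
\]
form the quaternions $\bbH$, with $|[u,v]|^2=|u|^2+|v|^2$. We write $X=[X_1,X_2]$, so that $(X^{-1})_2=-X_2/|X|^2$. For $p\in L^2$, define operators on $\bbH$-valued functions by
\[
Q_p=[0,p],\qquad L_p=\begin{pmatrix}\dbar&0\\0&\dee\end{pmatrix}-Q_p,\qquad
\mathcal C[u,v]=[Cu,Cv],\qquad K_p=\mathcal CQ_p .
\]
Explicitly, $L_p[u,v]=[\dbar u+p\bar v,\ \dbar v-p\bar u]$. These operators commute with right multiplication by constants in $\bbH$.

We have $\|K_p\|_{L^4\to L^4}\lesssim\|p\|_2$. Approximating $p$ in $C_0^\infty$ shows that $K_p$ is compact on $L^4$, and that $L_p$ is Fredholm of index zero from $\calW=\mathcal CL^{4/3}\subset L^4$ to $L^{4/3}$. We call $p$ \emph{singular} if $\ker L_p\ne0$, equivalently if $1-K_p$ is not invertible. Otherwise we set $\Lambda(p)=\|(1-K_p)^{-1}\|$.

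The substitution $[u,v]=[m_1,-\overline{e_km_2}]$ shows that $k\in Z(q)$ exactly when $e_{-k}q$ is singular. Any exponent in $(2,\infty)$ could replace $4$ here. Indeed, if $p=p'+p''$ with $p'\in C_0^\infty$ and $\|p''\|_2$ small, a null function satisfies $\Psi=(1-K_{p''})^{-1}K_{p'}\Psi$. Integration by parts gives
\begin{equation}\label{parts}
\int\Phi^TL_p\Psi=-\int(L_{\bar p}\Phi)^T\Psi,\qquad\Phi,\Psi\in\calW .
\end{equation}

\begin{lemma}\label{lem:decay}
If $|p|\le\rho^{-2}$, $\Psi\in\calW$ and $L_p\Psi=g$, then $\|\rho\Psi\|_\infty\lesssim\|\Psi\|_4+\|\rho^3g\|_\infty$.
\end{lemma}

\begin{proof}
We use $\Psi=\mathcal C(Q_p\Psi+g)$ three times. Since $Q_p\Psi+g\in L^1\cap L^4$, the function $\Psi$ is bounded. Hence $|\Psi|\lesssim\rho^{-1/2}$, and then $|\Psi|\lesssim\rho^{-1}$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $f\in L^2$. Then $E_{k,b}f$ is nonsingular for large $|k|+|b|$. If it is nonsingular for all $(k,b)$ in a closed set $\mathcal A$, then $\Lambda(E_{k,b}f')$ is bounded uniformly for $(k,b)\in\mathcal A$ and $f'$ in an $L^2$ neighborhood of $f$.
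\end{lemma}

\begin{proof}
By continuity and compactness it suffices to show that $\|K_{Ef}^2\|\to0$ as $|k|+|b|\to\infty$, and we may take $f\in C_0^\infty$. The restrictions to $\supp f$ of the functions $K_{Ef}\Psi$, $\|\Psi\|_4\le1$, lie in one compact subset of $L^4$, independent of $(k,b)$. So it suffices that $K_{Ef}\to0$ strongly. Now $E\to0$ weak-$*$ in $L^\infty$, by the dispersive estimate if $|b|\to\infty$ and by the Riemann--Lebesgue lemma if $b$ is bounded. Since $\mathcal C:L^4(\supp f)\to L^4$ is compact, the claim follows.
\end{proof}

\section{The One-Soliton Solution}\label{sec:soliton}

\subsection{The Null Space}
Let $\Psi_0=\rho^{-2}[\bar z,-1]$, so that $|\Psi_0|=\rho^{-1}$. The case $b=0$ of the next statement is in \cite{Perry}. Our proof is a form of Friedrich's eigenvalue estimate \cite{Fr} for the Dirac operator of the round sphere.

\begin{proposition}\label{prop:null}
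$E_{k,b}q_0$ is singular only for $(k,b)=(0,0)$, and $\ker L_{q_0}=\Psi_0\bbH$.
\end{proposition}

\begin{proof}
Since $\dee\dbar\log\rho^2=\rho^{-4}$, integration by parts gives
\[
\int\rho^2|\dbar u|^2=\int\rho^{-2}|\dee(\rho^2u)|^2+\int\rho^{-2}|u|^2,\qquad u\in C_0^\infty .
\]
Let $[u,v]\in\ker L_{Eq_0}$. By Lemma \ref{lem:decay}, $\rho u$ and $\rho v$ are bounded. Using cutoffs $\chi_j\to1$ with $\|\nabla\chi_j\|_2\to0$, we may therefore apply the identity to $u$ and to $v$. Add the results and use $|\dbar u|=\rho^{-2}|v|$ and $|\dbar v|=\rho^{-2}|u|$. We find that $\rho^2u$ and $\rho^2v$ are antiholomorphic, so
\[
\rho^2u=c_1+c_2\bar z,\qquad \rho^2v=c_3+c_4\bar z .
\]
The equation for $u$ now reads $c_1z-c_2=E\,(\bar c_3+\bar c_4z)$. Unless $[u,v]=0$, the unimodular function $E$ is rational in $z$, hence equal to $1$. In that case the null space has real dimension at most four. Direct computation gives $L_{q_0}\Psi_0=0$.
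\end{proof}

\subsection{Reduction to a Quaternion}
For $g\in L^{4/3}$ put $\langle g\rangle=\pi^{-1}\int\Psi_0^Tg\in\bbH$, and let $Y=[0,2\rho^{-4}]$. Then
\begin{equation}\label{norms}
\frac1\pi\int Y\Psi_0=\frac1\pi\int Q_{q_0}\Psi_0=1,\qquad \langle Y\rangle=\langle Q_{q_0}\rangle=-1 .
\end{equation}
By \eqref{parts} and the index, the range of $L_{q_0}$ is $\{g:\langle g\rangle=0\}$. Hence
\[
L_{q_0}Gg=g+Y\langle g\rangle,\qquad\int YGg=0
\]
defines a bounded operator $G:L^{4/3}\to\calW$. For $p=q_0+\delta$ with $\|\delta\|_2$ small, set
\[
\Psi_p=(1-GQ_\delta)^{-1}\Psi_0,\qquad F(p)=\langle Q_\delta\Psi_p\rangle .
\]
The map $F$ is real-analytic, and $(\Psi_p,F(p))$ is the unique solution in $\calW\times\bbH$ of
\begin{equation}\label{char}
L_p\Psi_p=YF(p),\qquad\frac1\pi\int Y\Psi_p=1 .
\end{equation}

\begin{lemma}\label{lem:F}
For $\|\delta\|_2$ small, $p=q_0+\delta$ is singular if and only if $F(p)=0$. If $F(p)\neq0$, then
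\[
\|L_p^{-1}g+\Psi_0F(p)^{-1}\langle g\rangle\|_4\lesssim\|\delta\|_2\,|F(p)|^{-1}\|g\|_{4/3}.
\]
\end{lemma}

\begin{proof}
The equations $L_p\Psi=g$ and $\pi^{-1}\int Y\Psi=c$ are equivalent to
\[
\Psi=\Psi_pc+(1-GQ_\delta)^{-1}Gg,\qquad\langle g+Q_\delta\Psi\rangle=0 .
\]
Given the first equation, the second says that $F(p)c=-\langle g\rangle+O(\|\delta\|_2\|g\|_{4/3})$. Both claims follow, since $|F(p)|+\|\Psi_p-\Psi_0\|_4\lesssim\|\delta\|_2$.
\end{proof}

Let $\|\delta\|_*=\|\delta/\rho\|_{4/3}\lesssim\|\delta\|_2$. The Neumann series gives
\begin{equation}\label{taylor}
F(q_0+\delta)=\ell(\delta)+H(\delta,\delta)+O\big(\|\delta\|_2\|\delta\|_*^2\big),
\end{equation}
where, by matrix multiplication and \eqref{ab},
\[
\ell(\delta)=\langle Q_\delta\Psi_0\rangle=[i\beta(\delta),\alpha(\delta)],\qquad
H(\delta,\delta')=\langle Q_\delta GQ_{\delta'}\Psi_0\rangle .
\]
Note that $|H(\delta,\delta')|\lesssim\|\delta\|_*\|\delta'\|_*$. We define $\alpha_2$ and $\beta_2$ by
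\[
H(\varphi,\varphi)=[i\beta_2(\varphi),\alpha_2(\varphi)].
\]

We record three more properties of $F$. First, let $\Psi_p=[u,v]$, $F(p)=[F_1,F_2]$ and $|\omega|=1$. Substituting $[\omega u(\omega z),v(\omega z)]$ and $[\overline{u(\bar z)},\overline{v(\bar z)}]$ in \eqref{char} gives
\begin{equation}\label{sym}
F\big(p(\omega z)\big)=[\omega F_1,F_2],\qquad F\big(\overline{p(\bar z)}\big)=[\bar F_1,\bar F_2].
\end{equation}
Second, by \eqref{parts} and \eqref{char}, the integral $\pi^{-1}\int\Psi_{\bar p}^TL_p\Psi_{p'}=F(\bar p)^T$ does not depend on $p'$. Inserting $L_p\Psi_{p'}=YF(p')+Q_{p'-p}\Psi_{p'}$ and comparing with the case $p'=p$, we get
\begin{equation}\label{diff}
F(p')-F(p)=\frac1\pi\int\Psi_{\bar p}^TQ_{p'-p}\Psi_{p'} .
\end{equation}
Third, the four real components of $\ell$ are independent, so $\ell$ maps some four-dimensional real subspace of $C_0^\infty$ onto $\bbH$. By the implicit function theorem, for each $p$ near $q_0$ there is a $\chi$ with
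\begin{equation}\label{correct}
\chi\in C_0^\infty,\qquad F(p+\chi)=0,\qquad\|\chi\|_2\lesssim|F(p)| .
\end{equation}

\section{Perturbation of the One-Soliton Solution}\label{sec:perturb}

In this section $\varphi\in L^2$ is fixed, constants may depend on it, and $\lambda=\log(1/|k|)$. The central estimate is the following.

\begin{proposition}\label{prop:model}
If $\varphi$ is nondegenerate, then as $(\eps,k,b)\to0$ with $\eps>0$,
\[
F\big(E_{k,b}(q_0+\eps\varphi)\big)=\big[i(\kappa-k),\ a-2|b|\big]+o\big(|a|+|b|+|k-\kappa|\big).
\]
\end{proposition}

\subsection{Dependence on the Phase}

\begin{lemma}\label{lem:phase}
As $(k,b)\to0$,
\[
\ell\big((E-1)q_0\big)=\big[-ik,\ -2|b|-2|k|^2\lambda\big]+O\big(|k|^2+|k||b|^{1/2}\big)+o(|b|).
\]
\end{lemma}

\begin{proof}
Write $E=e^{i(\phi+\psi)}$, where $\phi=2b\re z^2$ is even and $\psi=-2\re(kz)$ is odd. By parity,
\[
\beta\big((E-1)q_0\big)=\frac2\pi\int\bar z\cos\phi\,\sin\psi\,\rho^{-6}.
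\]
We have $|\cos\phi\sin\psi-\psi|\lesssim(|k|^2+|k||b|^{1/2})|z|^2$ and $\frac2\pi\int\bar z\psi\rho^{-6}=-k$. This gives the first component.

In $\alpha$ we may replace $E-1$ by its even part
\[
(e^{i\phi}-1)+(\cos\psi-1)+(e^{i\phi}-1)(\cos\psi-1).
\]
The last term contributes $O(|b|^{1/2}|k|)$, by the Cauchy--Schwarz inequality in $L^2(|z|^{-4})$ and scaling. The middle term contributes
\[
\frac1\pi\int(\cos\psi-1)\rho^{-4}=-\frac{|k|^2}\pi\int_{|z|<1/|k|}|z|^2\rho^{-4}+O(|k|^2)=-2|k|^2\lambda+O(|k|^2).
\]
The rotation $z\mapsto iz$ reverses $\phi$, so the first term contributes $\pi^{-1}\int(\cos\phi-1)\rho^{-4}$. After scaling, this is $-|b|(I+o(1))$ with
\[
I=\frac1\pi\int\frac{1-\cos(2\re z^2)}{|z|^4}=\frac1{2\pi}\int_0^{2\pi}\pi|\cos2\theta|\,d\theta=2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
We apply \eqref{taylor} to $\delta=\eps\varphi+\delta'$, where $\delta'=(E-1)q_0+\eps(E-1)\varphi$. From $|E-1|\lesssim\min(1,|k||z|)+\min(1,|b||z|^2)$ and H\"older's inequality,
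\begin{equation}\label{star}
\|\delta'\|_*\lesssim|k|+|b|^{3/4}+\eps\big(|k|^{1/2}+|b|^{1/4}\big).
\end{equation}
Also
\[
|\ell((E-1)\varphi)|\lesssim\int|E-1|\rho^{-2}|\varphi|\lesssim|k|\lambda^{1/2}+o(|b|^{1/2}),
\]
because the functions $|b|^{-1/2}\min(1,|b||z|^2)\rho^{-2}$ tend weakly to zero in $L^2$. With Lemma \ref{lem:phase} we obtain, for every $\varphi\in L^2$,
\begin{multline}\label{expand}
F\big(E(q_0+\eps\varphi)\big)=\eps\ell(\varphi)+\eps^2H(\varphi,\varphi)+\big[-ik,-2|b|-2|k|^2\lambda\big]\\
+O\big(\eps|k|\lambda^{1/2}\big)+o\big(\eps^2+|b|+|k|^2\lambda\big).
\end{multline}

In the first and third cases of \eqref{akappa} we have $|k|\le|k-\kappa|+O(|a|)$. Moreover $|k|^2\lambda=o(|k|)$ and $\eps|k|\lambda^{1/2}=o(\eps^2+|k|)$, so the result follows.

In the second case $\eps^2=o(|a|)$, so $\eps|k|\lambda^{1/2}=o(|a|+|k|^2\lambda)$. It remains to check that
\[
-2|k|^2\lambda=a+o(|a|+|k-\kappa|).
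\]
If $|k-\kappa|\le\eps^{3/2}$, the left side is $a(1+o(1))$. Otherwise both $|a|$ and $|k|^2\lambda\lesssim\eps^{7/4}+|k-\kappa|^{7/4}$ are $o(|k-\kappa|)$.
\end{proof}

\subsection{The Second Variation}
Identify $\bbC$ with the unit sphere by
\[
x_1+ix_2=2z\rho^{-2},\qquad x_3=(|z|^2-1)\rho^{-2}.
\]
Its Laplacian is $\Delta=\rho^4\dee\dbar$, and its normalized area measure $d\mu$ has density $\pi^{-1}\rho^{-4}$. Put $h=\rho^2\varphi=h'+ih''$ with $h',h''$ real. Then $h\in L^2(d\mu)$, and
\begin{equation}\label{sphere}
\alpha=\int(h'+ix_3h'')\,d\mu,\qquad\beta=\int(x_1-ix_2)h''\,d\mu .
\end{equation}
A subscript $j$ will denote the projection on spherical harmonics of degree $j$, on which $\Delta=-j(j+1)$. Thus $\ell(\varphi)=0$ means that $h'_0=0$ and $h''_1=0$. In that case there are real $\sigma,\tau\in H^2(S^2)$ with
\[
\Delta\sigma=h',\qquad(\Delta+2)\tau=h''.
\]

\begin{proposition}\label{prop:second}
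Suppose that $\ell(\varphi)=0$, and put $\zeta=\sigma+i\tau$ and $x=x_1-ix_2$. Then
\begin{align}
\alpha_2&=\int\Big(2i\im(\bar zh\,\dbar\bar\zeta)-\rho^{-2}\big(|z|^2h\zeta+\overline{h\zeta}\,\big)\Big)d\mu,\label{alpha2}\\
\beta_2&=-\int\Big(x(h'\tau+h''\sigma)+\nabla x\cdot(h'\nabla\tau-h''\nabla\sigma)\Big)d\mu,\label{beta2}
\end{align}
with gradients taken on the sphere. In particular, with norms in $L^2(d\mu)$,
\begin{equation}\label{realpart}
\re\alpha_2=\sum_{j\ge1}\frac{\|h'_j\|^2}{j(j+1)}-\sum_{j\ne1}\frac{\|h''_j\|^2}{(j-1)(j+2)} .
\end{equation}
\end{proposition}

\begin{proof}
Set $u=\dee\zeta-\bar z\rho^{-2}\bar\zeta$ and $v=z\dee\zeta+\rho^{-2}\bar\zeta$. These lie in $L^4$, since $H^2(S^2)\subset W^{1,4}(S^2)$. Differentiating,
\[
\dbar u+q_0\bar v=\rho^{-4}(\Delta\zeta+\zeta-\bar\zeta)=\rho^{-4}h,\qquad\dbar v-q_0\bar u=z\rho^{-4}h .
\]
That is, $L_{q_0}[u,v]=Q_\varphi\Psi_0$. So $[u,v]$ differs from $GQ_\varphi\Psi_0$ by an element of $\Psi_0\bbH$. Since $\ell(\varphi)=0$, it follows that
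\[
H(\varphi,\varphi)=\langle Q_\varphi[u,v]\rangle=\int\big[-\bar zh\bar v-\bar hu,\ \bar zh\bar u-\bar hv\big]\,d\mu .
\]
The second component is \eqref{alpha2}. Its real part is $\int(h''\tau-h'\sigma)\,d\mu$, which is \eqref{realpart}.

The integrand of the first component is
\[
-ix(h'\tau+h''\sigma)-i(h'N\tau-h''N\sigma)-h'J\sigma-h''J\tau,
\]
where $N=\dee-\bar z^2\dbar=\nabla x\cdot\nabla$ and $J=\dee+\bar z^2\dbar$. The field $J$ is a complex combination of infinitesimal rotations. It is skew and commutes with $\Delta$, so the last two terms integrate to zero. This gives \eqref{beta2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i), (ii)]
First, every nondegenerate $\varphi$ removes the soliton. Since $-\varphi$ is also nondegenerate, we may take $\eps>0$. Proposition \ref{prop:model} with $b=0$ and Lemma \ref{lem:F} exclude exceptional points from a fixed disc about $0$ for small $\eps$. Proposition \ref{prop:null} and Lemma \ref{lem:large} exclude them outside that disc.

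If $\varphi\neq0$ is real and $\ell(\varphi)=0$, then $\re\alpha_2>0$ by \eqref{realpart}. This proves (ii).

Now consider $\omega\varphi$ with $\omega=e^{i\theta}$. If $\ell(\varphi)$ and $\ell(i\varphi)$ are not both zero, then $\ell(\omega\varphi)=0$ for at most two values of $\omega$. If both are zero, then $h_0=h_1=0$ by \eqref{sphere}. Being a real quadratic form,
\[
\re\alpha_2(\omega\varphi)=c_0+c_1\cos2\theta+c_2\sin2\theta .
\]
By \eqref{realpart},
\[
2c_0=\re\alpha_2(\varphi)+\re\alpha_2(i\varphi)=-\sum_{j\ge2}\frac{2\|h_j\|^2}{(j-1)j(j+1)(j+2)}<0 .
\]
So there are at most four zeros. In both cases $\varphi$ and $i\varphi$ are not both degenerate.
\end{proof}

\subsection{Decaying Perturbations}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The condition is clearly necessary. Assume that it holds, and put $p=p_\eps=q_0+\eps\varphi$. Apply the analytic Fredholm theorem to $1-K_{q_0}-\eps K_\varphi$, acting on columns in $L^4(\bbC;\bbC^2)$. It shows that the analytic function $F(p_\eps)$ does not vanish identically.

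By Lemma \ref{lem:decay}, $GQ_\varphi$ and $GQ_{\bar\varphi}$ are bounded on $\rho^{-1}L^\infty$. So $\rho\Psi_p$ and $\rho\Psi_{\bar p}$ are analytic in $\eps$ with values in $L^\infty$. Let $p'=e_{-k}p$. Then $\|p'-p\|_*\lesssim|k|$, and
\[
\Psi_{p'}-\Psi_p=(1-GQ_{p'-q_0})^{-1}GQ_{p'-p}\Psi_p
\]
is $O(|k|)$ in $L^4$. By \eqref{diff},
\[
F(e_{-k}p)=F(p)+\frac1\pi\int\Psi_{\bar p}^TQ_{(e_{-k}-1)p}\Psi_p+O(|k|^2).
\]
The integral is a real-linear functional of $e_{-k}-1$ whose kernel is analytic in $\eps$ with values in $\rho^{-4}L^\infty$. At $\eps=0$ it is given by Lemma \ref{lem:phase}. Since $\int|e_{-k}-1+2i\re(kz)|\rho^{-4}\lesssim|k|^2\lambda$, we obtain
\begin{equation}\label{logterm}
F(e_{-k}p_\eps)=A(\eps,k)+[0,-2|k|^2\lambda]+o(|k|^2\lambda)\qquad\text{as }(\eps,k)\to0 .
\end{equation}
Here $A$ is analytic in $\eps$ and real-affine in $k$, with $A(\eps,0)=F(p_\eps)$ and $A(0,k)=[-ik,0]$.

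Let $k=\tilde\kappa(\eps)$ solve $A_1(\eps,k)=0$, and put $\tilde a(\eps)=A_2(\eps,\tilde\kappa(\eps))$. These functions are analytic, and they do not both vanish identically.

Suppose that $k_j\in Z(p_{\eps_j})$ with $0\ne\eps_j\to0$. Then $k_j\to0$, by Proposition \ref{prop:null} and Lemma \ref{lem:large}. The two components of \eqref{logterm} give
\[
k_j-\tilde\kappa(\eps_j)=o(|k_j|^2\lambda_j),\qquad\tilde a(\eps_j)=2|k_j|^2\lambda_j(1+o(1)).
\]
If $\tilde\kappa\equiv0$, then $k_j=0$ for large $j$, so $\tilde a\equiv0$, which is excluded. Otherwise $\tilde\kappa$ vanishes to some finite order $m$ at $0$. Then $|\tilde a(\eps_j)|$ is comparable to $|\eps_j|^{2m}\log(1/|\eps_j|)$, which is impossible for an analytic function.
\end{proof}

\subsection{A Perturbation That Does Not Remove the Soliton}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
We work with potentials satisfying $p(\bar z)=\overline{p(z)}$. By \eqref{sym}, both components of $F(p)$ are then real.

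Take $\sigma=x_3$ and $\tau=cx_2x_3$, so that $h=-2x_3-4icx_2x_3$. We have $\nabla x_i\cdot\nabla x_j=\delta_{ij}-x_ix_j$, $\int x_3^2\,d\mu=1/3$ and $\int x_2^2x_3^2\,d\mu=1/15$. Hence Proposition \ref{prop:second} gives
\[
\alpha_2=\frac23-\frac{4c^2}{15},\qquad i\beta_2=\frac{16c}{15}.
\]

Next we add a slowly decaying tail. Let $y=\im z$ and $\vartheta=iy|z|^{-2}g(\log|z|)$. Here $g$ is smooth, real, supported in $(0,\infty)$, and equal to $\frac{d}{ds}(s^{1/4}\sin\log s)$ for large $s$. We have $\|\vartheta\|_2^2=\pi\int_0^\infty g^2\,ds$, which can be made as small as we wish. The primitive $\Gamma(s)=\int_0^sg$ is unbounded above and below. Set
\[
\varphi=(-2x_3-4icx_2x_3+ic'x_2)\rho^{-2}+\vartheta .
\]
By \eqref{sphere}, a small real $c'$, independent of $c$, makes $\ell(\varphi)=0$. Since $H$ is continuous on $L^2$, we can then choose $c$ near $\sqrt{5/2}$ so that $\alpha_2(\varphi)=0$ and $\gamma:=i\beta_2(\varphi)>0$.

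Let $k=-i\eps^2\xi$ with $\gamma/2\le\xi\le2\gamma$, so that $e_{-k}=e^{-2i\eps^2\xi y}$. The potential $e_{-k}(q_0+\eps\varphi)$ has the required symmetry. By \eqref{expand},
\[
F_1=\eps^2(\gamma-\xi+o(1)).
\]
By \eqref{star}, $\|\delta'\|_*\lesssim\eps^2$. So \eqref{taylor} and Lemma \ref{lem:phase} give
\[
F_2=\eps\,\alpha\big((e_{-k}-1)\varphi\big)+O(\eps^3).
\]
The part $\varphi-\vartheta=O(\rho^{-2})$ contributes $O(\eps^3)$. Splitting the remaining integral at $|z|=\eps^{-2}$, we find
\[
F_2=\frac\eps\pi\int\sin(2\eps^2\xi y)\,\frac{y\,g(\log|z|)}{|z|^2\rho^2}+O(\eps^3)
=2\xi\eps^3\big(\Gamma(2\log(1/\eps))+O(1)\big).
\]
Hence there are arbitrarily small $0<\eps'<\eps''$ such that $F_2$ has opposite signs on the sides $\eps=\eps'$ and $\eps=\eps''$ of the rectangle $[\eps',\eps'']\times[\gamma/2,2\gamma]$. On the other two sides $F_1$ has opposite signs. By the Poincar\'e--Miranda theorem, $F$ vanishes in the rectangle, and there $k\in Z(q_0+\eps\varphi)$.
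\end{proof}

\section{Evolution of the Perturbed Soliton}\label{sec:evol}

Let $p\in L^2$ be nonsingular, with $Cp,\Cbar p\in L^4$. Define $M=[m,n]$ and $R(p)$ by
\begin{equation}\label{R}
M-1=(1-K_p)^{-1}[0,Cp],\qquad R(p)=\hat p(0)+\frac1\pi\int(\Cbar p)\,\bar p\,n .
\end{equation}
By \eqref{NRT}, $R(E_{k,b}f)$ makes sense for a.e.\ nonsingular $k$ when $f\in L^2$; the first term is then $\hat f_b(k)$. The following two results are proved in Appendix \ref{app}. Both hold, with the same proofs, for negative $b$ and $t$.

\begin{proposition}\label{prop:formula}
Let $f\in L^2$ and $0<T\le\infty$. Suppose that $E_{k,b}f$ is nonsingular for all $k$ and all $b\ge1/(4T)$. Then the solution with initial value $f$ exists on $[0,T]$, or is global forward in time and scatters if $T=\infty$. For $t>0$ in this interval,
\begin{equation}\label{formula}
q(z,t)=\frac1{2|t|}e^{i\re z^2/(2t)}R(E_{k,b}f),\qquad k=\frac z{2t},\quad b=\frac1{4t}.
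\end{equation}
\end{proposition}

\begin{proposition}\label{prop:blow}
Let $f\in L^2$ and $b_1>0$. If $E_{k_1,b_1}f$ is singular and sufficiently close to $q_0$, then the solution with initial value $f$ blows up at a time in $(0,1/(4b_1)]$.
\end{proposition}

We also need the behavior of $R$ near $q_0$.

\begin{lemma}\label{lem:R}
Suppose that $p\to q_0$ in $L^2$ through nonsingular potentials, with $Cp\to Cq_0$ and $\Cbar p\to\Cbar q_0$ in $L^4$. Then, with $F=F(p)$,
\[
R(p)-\hat p(0)=-F_2/|F|^2+o(|F|^{-1}).
\]
\end{lemma}

\begin{proof}
We have $M-1=[0,Cp]+L_p^{-1}g$ with $g=Q_p[0,Cp]$. Since $L_{q_0}[0,Cq_0]=Q_{q_0}-Q_{q_0}[0,Cq_0]$, we have $\langle g\rangle\to\langle Q_{q_0}\rangle=-1$. By Lemma \ref{lem:F},
\[
M-1=\Psi_0F^{-1}+o(|F|^{-1})\quad\text{in }L^4 .
\]
If $[u,v]=\Psi_0F^{-1}$, then $\bar u=-\Cbar(q_0v)$. So by \eqref{norms},
\[
\frac1\pi\int(\Cbar q_0)q_0v=\frac1\pi\int q_0\bar u=(F^{-1})_2 .\qedhere
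\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $f=q_0+\eps\varphi$ and $d=a-2|b|$.

\emph{Existence.} In case (i) let $b$ range over $\bbR$, and in case (ii) over $2|b|\ge a/(1-\eta)$. In both cases $|d|$ is comparable to $|a|+|b|$. By Proposition \ref{prop:model} and Lemma \ref{lem:F}, $E_{k,b}f$ is nonsingular when $(\eps,k,b)$ is small. By Proposition \ref{prop:null} and Lemma \ref{lem:large}, it is nonsingular for the remaining $(k,b)$ when $\eps$ is small. Proposition \ref{prop:formula} now gives the claims on existence and scattering.

\emph{The profile.} Take sequences $\eps\to0$ and $t=t(\eps)$ in the stated interval. It suffices to prove convergence along a subsequence. If $t$ is bounded, both $q_\eps(t)$ and $W_\eps(t)$ tend to $q_0$, by continuous dependence.

So let $|t|\to\infty$ and $b=1/(4t)$. Write $k=\kappa+|d|\xi$. For fixed $\xi\in\bbC$, Proposition \ref{prop:model} gives
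\[
F(E_{k,b}f)=|d|\big([-i\xi,d/|d|]+o(1)\big).
\]
We check the hypotheses of Lemma \ref{lem:R}. First, $Eq_0\to q_0$ in $L^{4/3}$. Next, $|d|\gtrsim\eps^2$, so for each $N$ the estimate \eqref{NRT} gives
\[
\int_{|\xi|<N}\big(\|C(\eps E\varphi)\|_4^4+\|\Cbar(\eps E\varphi)\|_4^4\big)\,d\xi\lesssim\int_{|k-\kappa|<N|d|}(\calM\hat\varphi_b)^2\,dk .
\]
The right side tends to zero, because $\calM\hat\varphi_b$ converges in $L^2$ and the disc shrinks. Likewise $|d|\hat f_b(k)\to0$ in $L^2(|\xi|<N)$.

Note that $2|t|d=-\nu(t)$. Passing to a subsequence, we may assume that $\nu/|\nu|\to\omega$ and that these limits hold for a.e.\ $\xi$. By Lemma \ref{lem:R},
\[
|d|\,R(E_{k,b}f)\to\frac{\omega}{1+|\xi|^2}\quad\text{for a.e. }\xi .
\]
By \eqref{formula} and conservation of mass, the $L^2_\xi$ norm of the left side is $\|f\|_2$. This tends to $\sqrt\pi$, the norm of the limit, so the convergence holds in $L^2_\xi$. Returning to $z=2\kappa t+2t|d|\xi$, we obtain
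\[
\Big\|q_\eps(t)-e^{i\re z^2/(2t)}\frac{\nu}{|z-2\kappa t|^2+|\nu|^2}\Big\|_2\to0 .
\]
For bounded $\xi$, the phase here differs from that of $W_\eps$ by at most
\[
\frac{|z|^2}{2|t|(1+|a|^2t^2)}\lesssim\frac1{|t|}+\frac{|\kappa|^2}{|a|}.
\]
This tends to zero in each case of \eqref{akappa}, which proves the stated limits.

\emph{Blow-up.} Let $a>0$. Proposition \ref{prop:model} gives $F(E_{\kappa,a/2}f)=o(a)$. By \eqref{correct} and Proposition \ref{prop:blow}, a change of $f$ of size $o(a)$ produces blow-up by the time $1/(2a)$. This completes (ii).

In (iii), $p=E_{0,b}f$ is even and satisfies $p(i\bar z)=\overline{p(z)}$. By \eqref{sym}, $F_1(p)=0$ and $F_2(p)$ is real. Also $\kappa=0$, since $\varphi$ is even. By Proposition \ref{prop:model}, $F_2$ changes sign between $2|b|=(1-\eta)a$ and $2|b|=(1+\eta)a$, for either sign of $b$. Proposition \ref{prop:blow} bounds the blow-up times from above, and (ii) bounds them from below. Since $\eta$ is arbitrary, (iii) follows.
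\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\beta=0$ and $\alpha=\pi^{-1}\int\varphi q_0$. If $\alpha=0$, then $\alpha_2>0$ by \eqref{sym} and \eqref{realpart}. So $a>0$ if $\int\varphi q_0\ge0$, and $a<0$ otherwise. For small $\eps$, the first alternative is exactly the case in which the mass increases.
\end{proof}

\appendix
\section{A Formula for the Solution}\label{app}

Formula \eqref{formula} combines the $\dbar$-dressing method \cite{FA,BC} with the pseudoconformal symmetry used by Ozawa \cite{Oz}. The passage to $L^2$ through a maximal function bound follows the treatment of the defocusing equation in \cite{NRT}. In this appendix the variable of $f$ is called $w$.

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Put $p=E_{k,b}f$ and $r(k,b)=R(p)$. By Lemma \ref{lem:large}, $\Lambda(p)$ is uniformly bounded. So \eqref{R} and \eqref{NRT} give
\begin{equation}\label{rbound}
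|r-\hat f_b(k)|\lesssim\|f\|_2\|Cp\|_4\|\Cbar p\|_4\lesssim\|f\|_2^2\,\calM\hat f_b(k).
\end{equation}
Define $q$ by \eqref{formula}. With $\hat f_b(k)$ in place of $R$, that formula gives the free solution $q^\lin$. Hence $|q|\lesssim\calM q^\lin$, and the Strichartz estimate bounds $q$ in $L^\infty_tL^2\cap L^4_{t,z}$. We must show that $q$ is the solution. In Steps 1 and 2 we assume that $f\in C_0^\infty$.

\emph{Step 1: the equation.} The function $M=[m,n]$ is smooth in $(w,k,b)$ and solves $L_pM=0$. Outside a fixed disc, $m$ and $n$ are holomorphic, with
\[
m=1+\frac sw+\cdots,\qquad n=\frac rw+\frac{n_2}{w^2}+\cdots,\qquad s=-\frac1\pi\int p\bar n .
\]
The coefficient of $1/w$ in $n$ is $\pi^{-1}\int p\bar m$, which equals $r$ because $\bar m=1-\Cbar(\bar pn)$. By nonsingularity, any solution of $L_pM'=0$ with a limit $c\in\bbH$ at infinity equals $Mc$.

Let $\theta=bw^2-kw$. Then $[u,v]=[e^{-i\theta}m,e^{-i\theta}n]$ solves $L_f[u,v]=0$, an equation independent of $(k,b)$. So if $P$ is a differential operator in $(k,b)$, and $\bar Pv=\overline{P\bar v}$, then $[Pu,\bar Pv]$ solves it too.

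Taking $P=\dbar_k$, we get
\[
[\dbar_km,(\dee_k+iw)n]=M[0,ir]=[i\bar rn,irm].
\]
The coefficients of $1/w$ give
\[
\dbar_ks=i|r|^2,\qquad n_2=rs+i\dee_kr .
\]
Next take $P=\bar P=\dee_b-i\dee_k^2+i\dbar_k^2$, for which $e^{i\theta}Pe^{-i\theta}=P+2w\dee_k$. We get
\[
\big[(P+2w\dee_k)m,\ (P+2w\dee_k)n\big]=M[2\dee_ks,2\dee_kr].
\]
The coefficient of $1/w$ in the second component is
\[
Pr+2\dee_kn_2=2s\dee_kr+2r\overline{\dee_ks}.
\]

As $k\to\infty$ we have $\|Cp\|_4\to0$, as in Lemma \ref{lem:large}, so $s\to0$. Also $r(\cdot,b)\in L^2\cap L^\infty$ by \eqref{rbound}. Liouville's theorem gives $s=iC(|r|^2)$, and so $\dee_ks=i\mathcal B(|r|^2)$. Eliminating $n_2$, we arrive at
\[
-i\dee_br+(\dee_k^2+\dbar_k^2)r+4r\re\mathcal B(|r|^2)=0 .
\]
The change of variables \eqref{formula} turns this into \eqref{DS} for $t>0$.

\emph{Step 2: the initial value.} Up to a constant phase, $E=e^{i\re(w-z)^2/(2t)}$. Split $f$ smoothly at $|w-z|=t^{1/2}$. The inner piece has $L^{4/3}$ norm $O(t^{3/4})$. For the outer piece $g$, write $E=-2it(\bar w-\bar z)^{-1}\dbar E$ and integrate by parts. Since
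\[
\|g/(\bar w-\bar z)\|_4+\|\dbar\big(g/(\bar w-\bar z)\big)\|_{4/3}\lesssim t^{-1/4},
\]
we get $\|Cp\|_4\lesssim t^{3/4}$, uniformly in $z$, for small $t$. The same holds for $\Cbar p$. By \eqref{rbound}, $\|q(t)-q^\lin(t)\|_\infty\lesssim t^{1/2}$. Hence $q(t)\to f$ weakly as $t\downarrow0$. The nonlinear term lies in $L^{4/3}_{t,z}$, so Duhamel's formula holds, and $q$ is the solution of \S\ref{sec:cauchy}.

\emph{Step 3: general $f$.} Choose $f_j\in C_0^\infty$ with $f_j\to f$ in $L^2$. By Lemma \ref{lem:large}, the hypothesis and \eqref{rbound} hold uniformly for large $j$. The solutions are then bounded in $L^4_{t,z}$, so they converge to the solution with initial value $f$, which inherits the bound. For fixed $b$, \eqref{NRT} and the uniform convergence of the resolvents give $R(E_{k,b}f_j)\to R(E_{k,b}f)$ in $L^2_k$. This proves \eqref{formula}.
\end{proof}

The last proof uses the $\dbar$-equation for the determinant from \cite[\S3]{Perry}, in the simple case of compact support.

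\begin{proof}[Proof of Proposition \ref{prop:blow}]
Suppose that the solution exists on $[0,1/(4b_1)]$. This is an open condition on $f$. Approximating $E_{k_1,b_1}f$ in $C_0^\infty$ and correcting by \eqref{correct}, we may assume that $f\in C_0^\infty$.

By Lemma \ref{lem:large} the set of singular $(k,b)$ is compact. Choose a point $(k_2,b_2)$ in it with $b_2\ge b_1$ maximal. Formula \eqref{formula} holds for $b>b_2$, and $q$ is bounded in $H^1$ on $[0,1/(4b_1)]$. Hence $s=iC(|r|^2)$ is bounded uniformly for $k\in\bbC$ and $b_2<b<b_2+1$.

Let $\Omega$ be a disc containing $\supp f$, and let $p=E_{k,b}f$. The operator $S=-Cp\,\Cbar\bar p$ is Hilbert--Schmidt on $L^2(\Omega)$ and smooth in $(k,b)$. The regularized determinant $D(k,b)=\det_2(1-S)$ vanishes exactly when $p$ is singular. It is real, because $S$ and its complex conjugate $-\Cbar\bar p\,Cp$ have the same nonzero eigenvalues.

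The derivative $\dbar_kS$ is the rank-one operator $g\mapsto\frac i\pi(Cp)\int\bar pg$, and $n=(1-S)^{-1}Cp$. Therefore
\[
\dbar_k\log D=-\operatorname{Tr}\Big(\big((1-S)^{-1}-1\big)\dbar_kS\Big)=i\bar s+\frac i\pi\int\bar p\,Cp .
\]
Thus $\log|D(\cdot,b)|$ is Lipschitz, uniformly for $b_2<b<b_2+1$. Pick $k_3$ so large that $D(k_3,b_2)\neq0$. Letting $b\downarrow b_2$, we get $D(k_2,b_2)\ne0$, a contradiction.
\end{proof}

\end{document}
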